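\documentclass[aps,pre,amsmath,amssymb]{revtex4-1}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{Fluctuating Relaxation Rates in Glass Forming Liquids without Fitting and without Noise Bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dynamical heterogeneity is often described by a local phase $\phi_{\vec r}(t)$, whose time derivative is a local relaxation rate. The existing method for extracting this phase is a linearized fit, which needs an assumed relaxation function and large coarse graining regions. We show that the rate is given by an exact formula, polynomial in the two-time correlation and its first derivatives, which requires no knowledge of the shape of the relaxation function. When its factors are evaluated on different particles or speckles, independent at given phase, measurement noise drops out of its mean exactly. All space and time correlation functions of the rate can then be measured with a fixed number of probes, even if the rate fluctuates strongly and quickly. For local stretching exponents above $1/2$, two probes per rate suffice, and three determine the exponent. We prove error bounds for a finite number of snapshots, and show that the error in the phase is optimal up to a logarithm.
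\end{abstract}

\maketitle

\section{Introduction}

Relaxation in a deeply supercooled liquid is slow, non-exponential and uneven in space. Regions differ in how fast they relax, and over time they exchange their rates~\cite{Sillescu,Ediger}. Two questions about this picture have been hard to settle. The first is how the rates are correlated in space and time. The second is whether a single region relaxes exponentially, so that all stretching comes from the spread of rates~\cite{Bohmer98}.

The theory of time reparametrization fluctuations~\cite{CK,Castillo02,Avila} gives both questions a precise form. It writes the local two-time correlation as
\begin{equation}
C_{\vec r}(t,s)=g[\phi_{\vec r}(t)-\phi_{\vec r}(s)],\qquad \dot\phi_{\vec r}(t)=1/\tau_{\vec r}(t),
\label{ansatz}
\end{equation}
with a local relaxation function $g$ and a fluctuating phase $\phi_{\vec r}$. Mavimbela, Parsaeian and Castillo~\cite{MPC} gave a method for extracting the phase from snapshots. They take $g$ to be a stretched exponential, linearize Eq.~(\ref{ansatz}) around a global phase, and perform a least squares fit. Their detailed analysis used regions of 125 and 216 particles, and the fitted rates were often negative. They left open both the correlation functions of the rate and the form of $g$ in small regions.

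Other work has addressed parts of the problem. The global phase of an aging glass, or material time, has been measured without assuming $g$, by counting successive decays of the correlation to a threshold~\cite{Bohmer24,Amari}. Rate exchange has been estimated from the susceptibility $\chi_4$ within a model for the rate fluctuations~\cite{Pandit}, and from multi-time correlations~\cite{Kim,Kaur}. Noise in the fluctuations of a speckle correlation has been removed by extrapolating in the number of pixels~\cite{Duri}. In statistics, Perrin and Senoussi~\cite{Perrin} expressed a time deformation through the \emph{ratio} of the two partial derivatives of the correlation, and Clerc and Mallat~\cite{Clerc} estimated it from a transport equation at small scales. If whole trajectories are time changes of a stationary process, counts of level crossings also measure the phase~\cite{Rice}, but this assumes much more than Eq.~(\ref{ansatz}).

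We have two aims. The first is to replace the fit by an exact formula, built from the \emph{product} of the two derivatives. The second is to use the fact that a product, unlike a ratio or a nonlinear fit, can be estimated without bias from independent samples~\cite{Hoeffding}. To our knowledge, the result is the first method that yields all rate correlation functions from Eq.~(\ref{ansatz}) at a fixed number of probes, with $g$ unknown, with no model for the rate statistics, and with no assumption of slow exchange.

Section~\ref{sec:measure} derives the formula, and Sec.~\ref{sec:method} turns it into a method for snapshots. Section~\ref{sec:tests} states the error bounds and compares the method with earlier ones in solvable cases. We conclude in Sec.~\ref{sec:end}. The longer derivations are in the appendices. All results are analytical.

\section{Connection between local relaxation rates and a reparametrization invariant measure}
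\label{sec:measure}

We consider one region and drop the label $\vec r$. Let $C(t,s)$ be continuously differentiable for $s<t$, with $\partial_tC<0<\partial_sC$. Let it tend to a plateau value $q$ as $t-s\to0$, and to zero as $s\to-\infty$. We do not yet assume Eq.~(\ref{ansatz}). The positive measure
\begin{equation}
d\mu=-\,\partial_tC\;\partial_sC\;dt\,ds
\end{equation}
is invariant under time reparametrizations, since each Jacobian cancels against a derivative. At fixed $t$ we may use $c=C(t,s)$ as a variable in place of $s$. Then $d\mu=v(t,c)\,dt\,dc$, where $v=-\partial_tC$ is the speed at which a correlation of value $c$ is decaying at time $t$.

\medskip\noindent\textbf{Result 1.} \emph{Equation~(\ref{ansatz}) holds if and only if $v(t,c)$ is a function of $t$ times a function of $c$. In that case $v=\dot\phi(t)G(c)$ with $G(c)=-g'(g^{-1}(c))$. For every weight $w\ge0$ such that}
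\begin{equation}
\kappa\equiv\int_0^q w(c)G(c)\,dc=\int_0^\infty p(x)\,dx,\qquad p(x)\equiv w(g(x))\,g'(x)^2,
\label{kappa}
\end{equation}
\emph{is finite and nonzero, the local rate is then given by}
\begin{equation}
\frac{\kappa}{\tau(t)}=-\int_{-\infty}^{t}w\big(C(t,s)\big)\,\partial_tC(t,s)\,\partial_sC(t,s)\,ds .
\label{formula}
\end{equation}

Indeed, differentiating Eq.~(\ref{ansatz}) gives $v=\dot\phi\,G(c)$, which is the relaxation equation used in Ref.~\cite{MPC}. Multiplying by $w$ and integrating over $c$ gives Eq.~(\ref{formula}). Conversely, suppose that $v=\lambda(t)G(c)$, and let $h'=-1/G$. Then $\partial_t h(C(t,s))=\lambda(t)$. Letting $t\to s$ shows that $h$ has a finite limit at $q$, which we set to zero. Hence $h(C(t,s))=\int_s^t\lambda$, which is Eq.~(\ref{ansatz}) with $g=h^{-1}$.

The constant $\kappa$ is the same at all times and in all regions. It only sets the unit of phase, which Eq.~(\ref{ansatz}) leaves free because $\phi$ and the argument of $g$ can be rescaled together. Thus the rate is the marginal of $w\,d\mu$ in $t$, while the marginal in $c$ is proportional to $wG$ and determines $g$.

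The marginals keep a meaning when Eq.~(\ref{ansatz}) is only approximate. On a finite time interval, let $\nu=wv$, and let $\nu_*$ be the product of the two marginals of $\nu$ divided by its total mass. Consider the Kullback--Leibler misfit $\mathcal D(\nu,\nu')=\iint[\nu\ln(\nu/\nu')-\nu+\nu']\ge0$. For any trial form $\nu'=w\lambda G$, the function $\ln(\nu_*/\nu')$ is a function of $t$ plus a function of $c$. It therefore has the same integral against $\nu$ and $\nu_*$, and, when the integrals converge,
\begin{equation}
\mathcal D(\nu,\nu')=\mathcal D(\nu,\nu_*)+\mathcal D(\nu_*,\nu').
\end{equation}
This is the usual argument for fitting a contingency table by a product. It shows that Eq.~(\ref{formula}) is the global optimum of a nonlinear fit over all rates and all functions $G$. The resulting rate is positive.

\section{Method to extract phases and rate correlations from snapshots}
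\label{sec:method}

We assume that $g$ decreases from $g(0)=q\le1$ to zero, is continuous at the origin, and has three continuous derivatives for $x>0$, with
\begin{equation}
|g^{(i)}(x)|\le A\,\rho(x)\,x^{-i}\quad(i=1,2,3),\qquad \rho(x)\equiv\min(x^\beta,1),
\label{reg}
\end{equation}
for some $A$ and some $0<\beta\le1$. This covers $q\exp(-x^{\beta'})$ for every $\beta'\ge\beta$. It also covers every mixture of exponentials with $q-g(x)=O(x^\beta)$, because $u^ie^{-u}/(1-e^{-u})$ is bounded for $u>0$. We use the weights
\begin{equation}
w(c)=(q-c)^m c^{\,j},\qquad (m+2)\beta>1,\qquad d\equiv m+j+2,
\label{weights}
\end{equation}
with integers $m,j\ge0$. Then $\kappa$ is finite. To choose $m$, one needs only a lower bound on the stretching exponent. For $m\geq1$ one also needs $q$, which is the plateau of the bulk correlation. For $\beta>1/2$ the choice $w=1$ is allowed.

\subsection{Step One: summing over plaquettes}

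Let the snapshots be taken at times $t_k$, and write $f_{kl}=f(t_k,t_l)$ for any two-time quantity. The plaquette $(k,l)$ has the four corners $\{k-1,k\}\times\{l-1,l\}$. We define on it the average $\bar f$ of the corner values, and the differences
\begin{align}
D_tf&=\tfrac12\left(f_{k-1,l}+f_{k-1,l-1}-f_{kl}-f_{k,l-1}\right),\\
D_sf&=\tfrac12\left(f_{kl}+f_{k-1,l}-f_{k,l-1}-f_{k-1,l-1}\right).
\end{align}
Let $I$ be a time interval made of $n$ consecutive steps $[t_{k-1},t_k]$, and let $\Phi$ be the increase of the phase over $I$. We choose a range of lags $2\le L_0\le k-l\le L$ and set
\begin{equation}
H(f_1,\dots,f_d)=\sum_{k\in I}\;\sum_{l=k-L}^{k-L_0}D_tf_1\;D_sf_2\prod_{\alpha=3}^{m+2}(q-\bar f_\alpha)\prod_{\alpha=m+3}^{d}\bar f_\alpha .
\label{H}
\end{equation}
The discrete form of Eq.~(\ref{formula}), integrated over $I$, is
\begin{equation}
Y[C]\equiv H(C,\dots,C)\approx\kappa\Phi .
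\end{equation}
If the data lie in $[0,q]$ and decrease with the lag, every term is nonnegative. Lags shorter than $L_0-1$ snapshots never enter, so fast processes that violate Eq.~(\ref{ansatz}) can be left out.

\subsection{Step Two: removing the noise}

A measured local correlation is an average over $N$ probes. For a particle,
\begin{equation}
f_i(t,s)=\cos\{\vec Q\cdot[\vec r_i(t)-\vec r_i(s)]\},
\label{cos}
\end{equation}
and for a speckle $f_i$ is a normalized product of intensity fluctuations. We write $\E$ and $\Var$ for the mean and variance at fixed phase field, and $\langle\cdots\rangle$ for the full average. Our statistical hypothesis is the following.

\medskip\noindent\textbf{(P)} \emph{Given the phase field, different probes are independent. For a probe in region $\vec r$, at the pairs of times that enter Eq.~(\ref{H}), $\E f_i(t,s)=g[\phi_{\vec r}(t)-\phi_{\vec r}(s)]$ and $\E f_i(t,s)^2\le A$.}
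\medskip

The noise of each probe may be of order one and may have any correlations in time. We evaluate each factor of Eq.~(\ref{H}) on a different probe:
\begin{equation}
U=\frac{(N-d)!}{N!}\sum_{i_1,\dots,i_d\ {\rm distinct}}H(f_{i_1},\dots,f_{i_d}).
\label{U}
\end{equation}
This is a $U$-statistic~\cite{Hoeffding}. Inclusion--exclusion reduces it to single sums over probes, so at fixed $d$ its cost is $O(NnL)$. For $w=1$, it amounts to omitting the terms $i_1=i_2$ from the product of the coarse grained differences.

Since $H$ is affine in each argument, (P) gives
\begin{equation}
\E\,U=Y[C^0],\qquad C^0(t,s)\equiv g[\phi(t)-\phi(s)],
\label{unbiased}
\end{equation}
for every $N\ge d$. The mean of $U$ is exactly what Step One would return on noiseless data.

\subsection{Step Three: averaging over the sample}

To measure a correlation function of the rates, we compute $U_1,\dots,U_P$ for the regions and intervals of interest, using disjoint sets of probes, and average their product. The regions and intervals may coincide. To measure the shape of $g$, we compare the averages of $U$ for different values of $j$.

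\section{Testing the method: error bounds and solvable cases}
\label{sec:tests}

Let $\Delta\le1$ be an upper bound on the phase increment in any step that enters Eq.~(\ref{H}), including the intermediate steps. Let $X$ be a lower bound on $\phi(t_{k-1})-\phi(t_{k-L-1})$ for $k\in I$. The part of $\kappa$ lost by restricting the lags is at most
\begin{equation}
R=\int_0^{L_0\Delta}p(x)\,dx+\int_X^\infty p(x)\,dx .
\end{equation}
The first term is $O[(L_0\Delta)^{(m+2)\beta-1}]$, so raising $m$ suppresses the short lags. We fix an exponent $\gamma$ with
\begin{equation}
0<\gamma\le2,\qquad \gamma<(m+2)\beta-1 .
\end{equation}
For example, $m=2$ allows $\gamma=2$ whenever $\beta>3/4$, a range that contains both exponents tabulated in Ref.~\cite{MPC}. From here on, $K$ denotes constants that depend only on $A,\beta,m,j,\gamma$.

\subsection{Errors in a single region}

\noindent\textbf{Result 2.} \emph{Assume Eqs.~(\ref{reg}) and (\ref{weights}), and let $\phi$ be any increasing phase.}

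\emph{(a) Under (P), for every $N\ge d$,}
\begin{equation}
|\E\,U-\kappa\Phi|=|Y[C^0]-\kappa\Phi|\le R\,\Phi+Kn\Delta^{1+\gamma}.
\label{bias}
\end{equation}

\emph{(b) If $(m+1)\beta>1$, then under (P)}
\begin{equation}
\Var U\le K\left[\frac{(1+n\Delta)^2}{N}+\frac{(nL)^2}{N^2}\right].
\label{var}
\end{equation}
\emph{For the same $m$, and without (P), any data with $|C-C^0|\le\epsilon\le1$ satisfy}
\begin{equation}
|Y[C]-Y[C^0]|\le K\left[(1+n\Delta)\,\epsilon+nL\,\epsilon^2\right].
\label{det}
\end{equation}

\emph{(c) Let $V_i=\sum_k\max_l|D_tf_i|$ and $V_i'=\sum_l\max_k|D_sf_i|$, over the plaquettes in Eq.~(\ref{H}). Under (P),}
\begin{equation}
\Var U\le\frac KN\,\max_i\E V_i^2\;\max_i\E V_i'^{\,2}.
\label{path}
\end{equation}

\emph{(d) Suppose instead that each probe obeys (P) with its own phase $\phi_i$, and let $\phi=N^{-1}\sum_i\phi_i$. If in each step the increment of every $\phi_i$ is within a factor $1\pm\eta$ of that of $\phi$, with $\eta\le1/2$, then}
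\begin{equation}
|\E\,U-Y[C^0]|\le K\eta^2\,n\Delta .
\label{mismatch}
\end{equation}

Parts (a) and (d) are derived in Appendix~\ref{app:mean}, and parts (b) and (c) in Appendix~\ref{app:noise}.

The bias in Eq.~(\ref{bias}) is independent of $N$, and nothing in it requires the local rate to be close to the global one. For Eq.~(\ref{cos}), $V_i$ and $V_i'$ are at most $|\vec Q|$ times the length of the particle's path over the times used. If this length has a finite second moment, as in hopping at a bounded rate with bounded jumps, Eq.~(\ref{path}) keeps the variance bounded as the snapshots become dense. Part (d) shows that the probes need not share exactly the same clock: a variation of the rate across the region enters only at second order.

\subsection{Rate correlations and the local relaxation function}

Let the phase field be random, with $\lambda_-\le\dot\phi_{\vec r}\le\lambda_+$ for some constants $\lambda_\pm>0$. Its distribution is otherwise arbitrary, and need not be stationary. Let the snapshots have spacing $\delta t\le1/\lambda_+$. In an aging system, $t$ may stand here for any convenient variable, such as the logarithm of the age. We can take $\Delta=\lambda_+\delta t$ and $X=\lambda_-L\,\delta t$. Since $n\Delta\le(\lambda_+/\lambda_-)\Phi$, Eq.~(\ref{bias}) becomes
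\begin{equation}
|Y[C^0]-\kappa\Phi|\le\theta\,\kappa\Phi,\qquad
\theta\equiv\frac1\kappa\left[R+K\frac{\lambda_+}{\lambda_-}(\lambda_+\delta t)^\gamma\right].
\label{theta}
\end{equation}
The relative error $\theta$ depends neither on $N$ nor on the length of $I$. It vanishes as $L_0\,\delta t\to0$ and $L\,\delta t\to\infty$.

\medskip\noindent\textbf{Result 3.} \emph{Assume (P) and $\theta\le1$. Let $U_1,\dots,U_P$ be computed with the same weight from disjoint sets of at least $d$ probes each, and let $\Phi_1,\dots,\Phi_P$ be the corresponding phase increments. Then}
\begin{equation}
(1-\theta)^P\le\frac{\langle U_1\cdots U_P\rangle}{\kappa^P\langle\Phi_1\cdots\Phi_P\rangle}\le(1+\theta)^P .
\label{corr}
\end{equation}

To see this, note that the $U$'s are independent at fixed phase field, so that $\E(U_1\cdots U_P)$ is the product of their means. We apply Eqs.~(\ref{unbiased}) and (\ref{theta}) to each factor and average over the phases.

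The unknown $\kappa$ cancels on dividing by the means. In particular, wherever the rate correlation function is continuous, letting $\theta\to0$ and shrinking the intervals gives
\begin{equation}
\frac{\langle U_1U_2\rangle}{\langle U_1\rangle\langle U_2\rangle}\longrightarrow
\frac{\langle\dot\phi_{\vec r}(t)\,\dot\phi_{\vec r\,'}(t')\rangle}{\langle\dot\phi_{\vec r}(t)\rangle\langle\dot\phi_{\vec r\,'}(t')\rangle}.
\label{twopoint}
\end{equation}
This is the function proposed in Ref.~\cite{MPC} for measuring the size and lifetime of heterogeneities. For $\beta>1/2$ it is obtained from two pairs of probes. The product $U_1\cdots U_P$ has finite variance (Appendix~\ref{app:noise}), so at given snapshot times the statistical error from $\Omega$ independent samples falls as $\Omega^{-1/2}$, with $N$ held fixed. If the phase does not fluctuate at all, the left side of Eq.~(\ref{twopoint}) equals one exactly, at any $N\ge d$ and any $\delta t$. Noise therefore produces no spurious heterogeneity.

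We now display the dependence on $j$ by writing $U^{(j)}$. The factor $\langle\Phi\rangle$ cancels in the ratio of averages, and Eqs.~(\ref{kappa}) and (\ref{corr}) give, as $\theta\to0$,
\begin{equation}
\frac{\langle U^{(j)}\rangle}{\langle U^{(0)}\rangle}\longrightarrow
\mathcal M_j\equiv\frac{\int_0^q c^{\,j}(q-c)^mG(c)\,dc}{\int_0^q(q-c)^mG(c)\,dc}.
\label{moments}
\end{equation}
These numbers do not depend on the statistics of the rates, and $\mathcal M_j$ requires $m+j+2$ probes.

\medskip\noindent\textbf{Result 4.} \emph{The moments $\mathcal M_j$, $j\geq1$, determine $g$ up to the unit of phase. If $g$ is a mixture of exponentials, then}
\begin{equation}
\mathcal M_1\ge\frac{2q}{m+3},
\label{test}
\end{equation}
\emph{with equality if and only if $g$ is a single exponential. If $g=q\exp(-x^\beta)$, then $\mathcal M_1$ is strictly decreasing in $\beta$, and for $m=0$ and $\beta>1/2$}
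\begin{equation}
\mathcal M_1=q\,(2/3)^{2-1/\beta}.
\label{beta}
\end{equation}

The first statement holds because a density on $[0,q]$ is fixed by its moments, and $g^{-1}(c)=\int_c^q dc'/G(c')$. For the second, a mixture of exponentials is log-convex, so $G(c)/c=-g'/g$ is nondecreasing in $c$. The density proportional to $c(q-c)^m$ has mean $2q/(m+3)$. Reweighting it by a nondecreasing function raises the mean, strictly unless that function is constant.

For the stretched exponential, $G(c)=\beta c\,[\ln(q/c)]^{1-1/\beta}$. Lowering $\beta$ multiplies $G$ by a strictly increasing function of $c$, and so raises $\mathcal M_1$. Finally, the substitution $c=qe^{-u}$ gives
\begin{equation}
\int_0^q c^{\,j}G(c)\,dc=\beta\,q^{j+2}\,\Gamma(2-1/\beta)\,(j+2)^{1/\beta-2},
\end{equation}
from which Eq.~(\ref{beta}) follows. Thus three probes per region separate intrinsic stretching from stretching caused by fluctuating rates.

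\subsection{Optimality and comparison with earlier methods}

Take a stretched exponential $g$, a fixed interval $I$ and fixed $\lambda_\pm$. Choose $(m+2)\beta>3$, $\gamma=2$ and $L_0=2$. The second term of $R$ is then at most $Ke^{-X^\beta}$. With $\delta t\sim N^{-1/4}$ and $X\sim(\ln N)^{1/\beta}$, Eqs.~(\ref{bias}) and (\ref{var}) give
\begin{equation}
\left[\E(U-\kappa\Phi)^2\right]^{1/2}=O\!\left(N^{-1/2}(\ln N)^{1/\beta}\right).
\label{rateN}
\end{equation}
Similarly, with $\delta t\sim\epsilon^{1/2}$ and $X\sim|\ln\epsilon|^{1/\beta}$, Eq.~(\ref{det}) gives
\begin{equation}
|Y[C]-\kappa\Phi|=O\!\left(\epsilon\,|\ln\epsilon|^{1/\beta}\right).
\label{rateeps}
\end{equation}

Apart from the logarithms, no method can improve on these orders, even if $g$ is known. Compare two clocks whose rates differ by a factor $1+\vartheta$ on $I$ and agree elsewhere. By Eq.~(\ref{reg}) their correlations differ by at most $A\vartheta$. Errors of size $\epsilon$ can therefore hide a phase difference $\epsilon\Phi/A$.

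For the statistical bound, let each probe lose its memory at Poisson events of rate $\dot\phi$, so that $g=e^{-x}$, and suppose that every event is observed. The relative entropy between the two clocks is $N\Phi[(1+\vartheta)\ln(1+\vartheta)-\vartheta]\le N\Phi\vartheta^2$. For $\vartheta=(N\Phi)^{-1/2}$, Pinsker's inequality bounds their total variation distance by $2^{-1/2}$. By the two-point argument~\cite{Tsybakov}, any estimate of $\Phi$ then errs by at least $\frac12(\Phi/N)^{1/2}$, for one of the two clocks, with probability above $0.14$.

Threshold counting~\cite{Bohmer24,Amari}, with linear interpolation between counts, does not reach Eq.~(\ref{rateeps}). Let $g=e^{-x}$, with threshold $e^{-x_0}$. If the rate is $3/2$ in the first half of each counting interval and $1/2$ in the second, the interpolation errs by $x_0/4$. If the rate is one, the data $\exp\{-(t-s)-\epsilon\min[(t-s)/x_0,1]\}$ lie within $\epsilon$ of the exact ones. They make the count run faster by a factor $1+\epsilon/x_0$ than in a region with exact data. The worst-case error is thus at least of order $\max(x_0,\epsilon/x_0)\ge\epsilon^{1/2}$, for every threshold.

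The linearized fit of Ref.~\cite{MPC} is biased even without noise. Give it the exact function $g=e^{-x}$ and the global phase $\phi(t)=t$, and apply it to a region with constant rate $\lambda$. With $x=t_k-t_l$, it minimizes
\begin{equation}
\sum_{l<k}\left[e^{-\lambda x}-e^{-x}+e^{-x}(\delta\phi_k-\delta\phi_l)\right]^2 .
\end{equation}
Stationarity in the direction $\delta\phi_k\propto t_k$ fixes the average of the fitted rates $1+(\delta\phi_k-\delta\phi_l)/x$, taken with the positive weights $x^2e^{-2x}$. For a long record of equally and closely spaced snapshots, this average is
\begin{equation}
\lambda_{\rm fit}=1-\frac{\int_0^\infty xe^{-x}(e^{-\lambda x}-e^{-x})\,dx}{\int_0^\infty x^2e^{-2x}\,dx}=2-\frac{4}{(1+\lambda)^2}.
\end{equation}
It is negative for $\lambda<\sqrt2-1$, and it stays below $2$ however fast the region is. The linearization is therefore a source of negative rates that more data cannot remove. For the same region, Eq.~(\ref{formula}) returns $\lambda$ exactly.

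\section{Summary and Conclusions}
\label{sec:end}

We have shown that the local relaxation rate and the local relaxation function are the two marginals of one reparametrization invariant measure. This gives a closed formula for the rate, with no fit, no linearization and no assumed shape for $g$. Because the formula is polynomial, sampling noise can be removed from its mean exactly. All correlation functions of the rate, and the intrinsic stretching exponent, can then be determined from a fixed small number of probes per region. The remaining bias comes from the spacing of the snapshots, the range of lags and the variation of the rate across a region, and we have bounded each contribution.

These results have limits. We have not derived Eq.~(\ref{ansatz}) or hypothesis (P) for any particular liquid, and we have not applied the method to data. Neighboring particles that take part in the same rearrangement may violate (P), which can be examined by varying the separation of the probes. With few probes a single value of $U$ is noisy and may be negative, so only its averages are informative. Mapping the phase in one region still requires large $N$, as the lower bound shows for any method.

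A natural application is to measure Eq.~(\ref{twopoint}) and $\mathcal M_1$ as functions of temperature, in simulations or in spatially resolved speckle experiments. Another is to large temperature jumps, where a single material time works less well and local clocks have been suggested as a remedy~\cite{Amari}.

\appendix

\section{Derivation of the Bounds on the Mean}
\label{app:mean}

Write $\phi_k=\phi(t_k)$. For the plaquette $(k,l)$, define
\begin{equation}
a=\phi_l-\phi_{l-1},\qquad b=\phi_k-\phi_{k-1},\qquad y=\tfrac12(\phi_k+\phi_{k-1}-\phi_l-\phi_{l-1}).
\end{equation}
The phase differences at its corners are $y\pm(a+b)/2$ and $y\pm(a-b)/2$. We associate with it the cell $[y-a/2,\,y+a/2]$. At fixed $k$, the cells tile an interval $[z_-,z_+]$ with $z_-\le L_0\Delta$ and $z_+\ge X$. We call a plaquette \emph{far} if $y\ge2\Delta$, and \emph{near} otherwise. Integrating Eq.~(\ref{reg}), and using $q\le1$, gives $q-g\le K\rho$.

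On a far plaquette, all corners lie in $[y/2,3y/2]$, where $\rho$ is comparable to $\rho(y)$. Hence, with $\rho=\rho(y)$,
\begin{equation}
q-\bar C^0\le K\rho,\qquad D_sC^0\le Ka\rho/y,\qquad D_tC^0\le Kb\rho/y .
\label{far}
\end{equation}
On a near plaquette, all corners lie below $3\Delta$. Hence
\begin{equation}
q-\bar C^0\le K\Delta^\beta,\qquad D_tC^0\le K\Delta^\beta,\qquad \sum_{l\ {\rm near}}D_sC^0\le K\Delta^\beta,
\label{near}
\end{equation}
where the last sum telescopes.

To prove Eq.~(\ref{bias}), we first consider a far plaquette. We have
\begin{equation}
D_sC^0=-\tfrac12\int_{-a/2}^{a/2}\left[g'(y+u-b/2)+g'(y+u+b/2)\right]du,
\end{equation}
and $D_tC^0$ is the same expression with $a$ and $b$ exchanged. We expand about $y$. The first order terms cancel by symmetry, and Eq.~(\ref{reg}) gives
\begin{align}
\bar C^0&=g(y)+O(\Delta^2\rho/y^2),\nonumber\\
D_sC^0&=a\left[-g'(y)+O(\Delta^2\rho/y^3)\right],\\
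D_tC^0&=b\left[-g'(y)+O(\Delta^2\rho/y^3)\right].\nonumber
\end{align}
The plaquette thus contributes $ab\,[p(y)+O(\Delta^2\rho^{m+2}/y^4)]$. Equation~(\ref{reg}) also gives $|p''(z)|\le K\rho(z)^{m+2}/z^4$. By the midpoint rule, we may replace $a\,p(y)$ by the integral of $p$ over the cell, with an error of the same order. At fixed $k$, the errors from far plaquettes add up to at most
\begin{equation}
Kb\Delta^2\int_\Delta^\infty\rho(z)^{m+2}z^{-4}\,dz\le Kb\Delta^\gamma .
\end{equation}
Here we used $\gamma\le2$ and $1+\gamma<(m+2)\beta$.

By Eq.~(\ref{near}), the near plaquettes contribute at most $K\Delta^{(m+2)\beta}$. Their cells lie in $[0,3\Delta]$, and $b\int_0^{3\Delta}p$ obeys the same bound. The sum over $l$ is therefore
\begin{equation}
b\int_{z_-}^{z_+}p(z)\,dz+O(\Delta^{1+\gamma}).
\end{equation}
The integral differs from $\kappa$ by at most $R$, and $\sum_kb=\Phi$. Summing over $k$ proves Eq.~(\ref{bias}).

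To prove Eq.~(\ref{mismatch}), interpolate all phases linearly between snapshots. Let $F(\sigma)$ be the mean of $U$ when probe $i$ has the phase $\phi_i^\sigma=\phi+\sigma(\phi_i-\phi)$, with $0\le\sigma\le1$. Then $F(0)=Y[C^0]$ and $F(1)=\E\,U$. The derivative $F'(0)$ is a sum of terms, each linear in one of the functions $\phi_{i_\alpha}-\phi$. In Eq.~(\ref{U}) each index $i_\alpha$ is uniformly distributed over the probes, so $F'(0)=0$.

A phase difference $x$ is changed into $x^\sigma=x(1+\sigma\zeta)$, with $|\zeta|\le\eta$. By Eq.~(\ref{reg}), the $r$th derivative with respect to $\sigma$, for $r=0,1,2$, is bounded by
\begin{equation}
K\eta^r\rho(x)\ \ \text{for}\ \ q-g(x^\sigma),\qquad
K\eta^r\dot\phi\,\rho(x)/x\ \ \text{for}\ \ g'(x^\sigma)\,\dot\phi_i^\sigma .
\end{equation}
The factors $D_s$ and $D_t$ are averages of time integrals of the second expression over one step. The $r$th derivatives of the factors in Eq.~(\ref{H}) therefore obey Eqs.~(\ref{far}) and (\ref{near}) in absolute value, with an extra factor $\eta^r$. Those of the last $j$ factors are at most $K\eta^r$. It follows that
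\begin{equation}
|F''(\sigma)|\le K\eta^2\sum_{k\in I}\left[b\int_0^\infty\rho^{m+2}z^{-2}\,dz+\Delta^{(m+2)\beta}\right]\le K\eta^2n\Delta .
\end{equation}
Taylor's theorem now gives Eq.~(\ref{mismatch}).

\section{Proof of the Bounds on the Noise}
\label{app:noise}

Let $\mathcal L_\alpha[e]$ be the change in $H(C^0,\dots,C^0)$ when its $\alpha$th argument is replaced by $C^0+e$. This is a linear form in the entries of $e$. We first show that, for $(m+1)\beta>1$,
\begin{equation}
|\mathcal L_\alpha[e]|\le K(1+n\Delta)\max|e| .
\label{linear}
\end{equation}
Under this condition $m\ge1$, $\Delta^{(m+1)\beta}\le\Delta$, $\rho(y)^{m+1}\le y$, and at fixed $k$
\begin{equation}
\sum_{l\ {\rm far}}a\,\rho(y)^{m+1}y^{-2}\le K\int_0^\infty\rho^{m+1}z^{-2}\,dz\le K .
\label{sum}
\end{equation}

For $\alpha\ge3$, the array $e$ replaces one factor of the weight. By Eqs.~(\ref{far}), (\ref{near}) and (\ref{sum}), each $k$ contributes at most $K(b+\Delta^{(m+1)\beta})\max|e|\le K\Delta\max|e|$.

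For $\alpha=2$, we sum by parts in $l$. It suffices to bound by $K\Delta$, at each $k$, the total variation in $l$ of $u=w(\bar C^0)D_tC^0$, extended by zero outside the range of lags. There are three contributions.
\begin{enumerate}
\item The two end values are at most $K\Delta$, by Eqs.~(\ref{far}) and (\ref{near}).
\item Between two far neighbors, with steps $a$ and $a'$, each corner moves by at most $a+a'$. By Eq.~(\ref{reg}), $\bar C^0$ changes by at most $K(a+a')\rho/y$, and $D_tC^0$ by at most $K(a+a')b\rho/y^2$. Hence $u$ changes by at most $K(a+a')b\rho^{m+1}/y^2$. These changes add up to at most $Kb$, by Eq.~(\ref{sum}).
\item All other neighbors have $y<3\Delta$. There, $q-\bar C^0$ and $D_tC^0$ are linear combinations of corner values of $q-C^0$, which are monotone in $l$ and at most $K\Delta^\beta$. The variation of $u$ over this range is thus at most $K\Delta^{(m+1)\beta}$.
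\end{enumerate}

For $\alpha=1$, we sum by parts in $k$. Now $u=w(\bar C^0)D_sC^0$, again extended by zero, and we must bound $\sum_{k,l}|u_{k+1,l}-u_{kl}|$.
\begin{enumerate}
\item The first and last steps of $I$ each contribute at most $\sum_lD_sC^0\le1$. The edges $k-l=L_0$ and $k-l=L$ contain two plaquettes for each $k$, on which $u\le K\Delta$.
\item Two far neighbors, with steps $b$ and $b'$, contribute at most $K(b+b')a\rho^{m+1}/y^2$, as above. The sum over $l$ is at most $K\Delta$.
\item For all other neighbors we bound the difference by the sum of the two terms. Equation~(\ref{near}), which holds equally for $y<3\Delta$, bounds the sum over $l$ by $K\Delta^{(m+1)\beta}$.
\end{enumerate}
The total is at most $K(1+n\Delta)$, which completes the proof of Eq.~(\ref{linear}).

To obtain Eq.~(\ref{det}), we expand $Y[C^0+e]$ in powers of $e$. The linear terms are bounded by Eq.~(\ref{linear}). The higher terms contribute at most $K\epsilon^2$ on each of at most $nL$ plaquettes.

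The variance of $U$ is the average, over pairs of $d$-tuples of probes, of the covariance of the corresponding values of $H$. Disjoint tuples have zero covariance. The fraction of pairs that share at least one probe is at most $d^2/N$, and the fraction that share at least two is at most $d^4/N^2$.

Suppose that two tuples share only probe $i$, in positions $\alpha$ and $\alpha'$. Averaging over the other probes shows that the covariance is $\E(\mathcal L_\alpha[e_i]\,\mathcal L_{\alpha'}[e_i])$, where $e_i=f_i-C^0$. Equation~(\ref{linear}) says that the absolute values of the coefficients of $\mathcal L_\alpha$ sum to at most $K(1+n\Delta)$. By Minkowski's inequality and (P), this covariance is at most $K(1+n\Delta)^2$.

Any covariance is at most the largest value of $\E H^2$. Each term of $H$ is a product of independent factors with bounded second moments, so $\E H^2\le K(nL)^2$. This proves Eq.~(\ref{var}). It also gives $\E(U_1^2\cdots U_P^2)=\prod_{r}\E U_r^2\le\prod_r K(n_rL)^2$, where $n_r$ is the number of steps used in $U_r$. This is the finiteness of the variance used after Result 3.

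Finally, we fix the first two probes and apply Minkowski's inequality to the others. The conditional second moment of $H$ is at most
\begin{equation}
K\Big(\sum_{k,l}|D_tf_{i_1}|\,|D_sf_{i_2}|\Big)^2\le KV_{i_1}^2V_{i_2}'^{\,2}.
\end{equation}
These two probes are independent, so $\E H^2\le K\,\E V_{i_1}^2\,\E V_{i_2}'^{\,2}$. Multiplying by the fraction $d^2/N$ proves Eq.~(\ref{path}).

\begin{thebibliography}{99}
\bibitem{Sillescu} H. Sillescu, J. Non-Cryst. Solids \textbf{243}, 81 (1999).
\bibitem{Ediger} M. D. Ediger, Annu. Rev. Phys. Chem. \textbf{51}, 99 (2000).
\bibitem{Bohmer98} R. B\"ohmer \emph{et al.}, J. Non-Cryst. Solids \textbf{235--237}, 1 (1998).
\bibitem{CK} L. F. Cugliandolo and J. Kurchan, J. Phys. A \textbf{27}, 5749 (1994).
\bibitem{Castillo02} H. E. Castillo, C. Chamon, L. F. Cugliandolo, and M. P. Kennett, Phys. Rev. Lett. \textbf{88}, 237201 (2002).
\bibitem{Avila} K. E. Avila, H. E. Castillo, and A. Parsaeian, Phys. Rev. Lett. \textbf{107}, 265702 (2011).
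\bibitem{MPC} G. A. Mavimbela, A. Parsaeian, and H. E. Castillo, arXiv:1210.1249.
\bibitem{Bohmer24} T. B\"ohmer, J. P. Gabriel, L. Costigliola, J.-N. Kociok, T. Hecksher, J. C. Dyre, and T. Blochowicz, Nat. Phys. \textbf{20}, 637 (2024); arXiv:2312.02395.
\bibitem{Amari} A. Y. Amari, L. Costigliola, and J. C. Dyre, arXiv:2607.15920.
\bibitem{Pandit} R. K. Pandit and H. E. Castillo, Phys. Rev. Lett. \textbf{131}, 218202 (2023).
\bibitem{Kim} K. Kim and S. Saito, J. Chem. Phys. \textbf{133}, 044511 (2010).
\bibitem{Kaur} H. Kaur, S. D. Verma, K. Paeng, L. J. Kaufman, and M. A. Berg, Phys. Rev. E \textbf{98}, 040603 (2018).
\bibitem{Duri} A. Duri, H. Bissig, V. Trappe, and L. Cipelletti, Phys. Rev. E \textbf{72}, 051401 (2005).
\bibitem{Perrin} O. Perrin and R. Senoussi, Stat. Probab. Lett. \textbf{43}, 393 (1999).
\bibitem{Clerc} M. Clerc and S. Mallat, Ann. Statist. \textbf{31}, 1772 (2003).
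\bibitem{Rice} S. O. Rice, Bell Syst. Tech. J. \textbf{24}, 46 (1945).
\bibitem{Hoeffding} W. Hoeffding, Ann. Math. Statist. \textbf{19}, 293 (1948).
\bibitem{Tsybakov} A. B. Tsybakov, \emph{Introduction to Nonparametric Estimation} (Springer, New York, 2009), Chap.~2.
\end{thebibliography}

\end{document}
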